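\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,centernot}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbf L}
\newcommand{\twoa}{{}^{\alpha}2}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Pol}{\mathrm P}
\newcommand{\nto}{\centernot\rightarrow}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Observation,sibling=thm]{obs}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{q}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title[Arbitrary exponents on higher analogues of the real line]{Partition Relations with Arbitrary Exponents\\ on Higher Analogues of the Real Line}
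\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02; Secondary 06A05, 03E25, 05D10}
\keywords{Linear orders, partition relations, self-embeddings, Axiom of Choice}

\begin{document}
\maketitle

Working in \s{ZF}, we classify the relation $\langle\twoa,<_{\mathrm{lex}}\rangle\rightarrow(\tau)^\tau$ for every infinite ordinal $\alpha$ and every order type $\tau$. It holds exactly when $\tau$ embeds in $\twoa$, the self-embeddings of $\tau$ satisfy a simple condition, and the cardinal $|\alpha|$ satisfies a polarised partition relation read off from $\tau$. This removes the countability hypothesis from the classification of Gardiner, Schilhan and Weinert. We also answer the three questions in their paper, two positively and one negatively.

\section{Introduction}

\subsection{Background and main results}

Gardiner \cite{Ga25} classified the relation $\R\rightarrow(\tau)^\tau$ for countable $\tau$. She also showed that it holds for some uncountable $\tau$ iff some infinite set of reals is \emph{exact}, i.e.\ has no self-embedding other than the identity. Gardiner, Schilhan and Weinert \cite{GSW26} went on to the lexicographic orders $\twoa$. They proved that $\twoa\nto(\tau)^\tau$ in two cases: when $0\ne\tau+\tau\le\tau$, and when $\tau$ is scattered, well-orderable and not a finite sum of ordinals and reverse ordinals. For $\kappa$ an initial ordinal and $\tau$ such a finite sum with summands below $\kappa$, they showed ${}^\kappa2\rightarrow(\tau)^\tau$ to be equivalent to a relation on ordinals. Together with an analysis of countable $\alpha$, this gives their trichotomy for countable $\tau$.

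Gardiner and Schilhan \cite{GS26} have since extended the negative results for countable non-scattered and for well-orderable scattered exponents to all linear orders whose underlying set injects into the power set of an ordinal. That work enlarges the class of ambient orders. Here we keep the orders $\twoa$ and allow all exponents. The dividing line is the following.

\begin{defn}
A linear order $L$, or its order type, is \emph{tame} if for every self-embedding $f$ of $L$ and every $x\in L$:
\begin{enumerate}[(a)]
\item if $x<f(x)$, then $[x,f(x)]$ is well-ordered;
\item if $f(x)<x$, then $[f(x),x]$ is reverse well-ordered.
\end{enumerate}
\end{defn}

\begin{restatable}{thm}{thmnegative}\label{negative}
If $\tau$ is not tame, then $\twoa\nto(\tau)^\tau$ for every ordinal $\alpha$.
\end{restatable}

We will see in Proposition \ref{structure} that a tame order splits canonically into convex \emph{components}, each ordered as $1$, $\gamma$, $\gamma^*$ or $\beta^*+\gamma$, where $\beta$ and $\gamma$ are infinite indecomposable ordinals. The \emph{profile} $\bar\gamma(\tau)=\langle\gamma_i:i\in I\rangle$ of a tame type lists these ordinals with multiplicity: it has one entry for each component $\gamma$ or $\gamma^*$, and two for each component $\beta^*+\gamma$. Write $\Pol(\kappa,\bar\gamma)$ for the following polarised partition relation:
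\begin{quote}
for every $F:\prod_{i\in I}[\kappa]^{\gamma_i}\to2$ there is $\bar H\in\prod_{i\in I}[\kappa]^{\gamma_i}$ such that $F$ is constant on $\prod_{i\in I}[H_i]^{\gamma_i}$.
\end{quote}
This is trivially true when $I=\emptyset$. Our main result is as follows.

\begin{restatable}{thm}{thmmain}\label{main}
Let $\alpha$ be an infinite ordinal and $\tau$ any order type. Then $\twoa\rightarrow(\tau)^\tau$ if and only if
\begin{enumerate}[\upshape(i)]
\item $\tau$ embeds in $\twoa$,
\item $\tau$ is tame, and
\item $\Pol(|\alpha|,\bar\gamma(\tau))$ holds.
\end{enumerate}
\end{restatable}

The first consequence answers \cite[Questions 1 and 3]{GSW26}.

\begin{restatable}{cor}{corcard}\label{card}
If $\alpha$ and $\alpha'$ are infinite ordinals of the same cardinality and $\tau$ embeds in both $\twoa$ and ${}^{\alpha'}2$, then
\[\twoa\rightarrow(\tau)^\tau\iff{}^{\alpha'}2\rightarrow(\tau)^\tau.\]
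In particular, if $\tau$ embeds in $\R$ and $\omega\le\alpha<\omega_1$, then $\twoa\rightarrow(\tau)^\tau$ iff $\R\rightarrow(\tau)^\tau$.
\end{restatable}

For scattered exponents an ordinary partition relation suffices. Let $\tau$ be an infinite type which is a finite sum of ordinals and reverse ordinals. Let $\gamma$ be the largest indecomposable ordinal with $\gamma\le\tau$ or $\gamma^*\le\tau$, and let $k_+,k_-\in\omega$ be largest with $\gamma k_+\le\tau$ and $(\gamma k_-)^*\le\tau$. Put $\xi(\tau)=\gamma\cdot(k_++k_-)$. The next statement needs no well-orderability of $\tau$, no bound on its summands, and no assumption that $\alpha$ is a cardinal; compare \cite[Theorems 2--4]{GSW26}.

\begin{restatable}{cor}{corscattered}\label{scattered}
Let $\alpha$ be an infinite ordinal and $\tau$ an infinite scattered type. Then $\twoa\rightarrow(\tau)^\tau$ iff $\tau$ is a finite sum of ordinals and reverse ordinals and $|\alpha|\rightarrow(\xi(\tau))^{\xi(\tau)}$.
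\end{restatable}

Finally, \cite[Question 2]{GSW26} asks whether, when no infinite set of reals is exact (as in Solovay's model), $\twoa\nto(\tau)^\tau$ for all countable $\alpha$ and uncountable $\tau$. The answer is no.

\begin{restatable}{thm}{thmexact}\label{exact}
Suppose that either
\begin{enumerate}[\upshape(a)]
\item Countable Choice for sets of reals fails, or
\item the universe is Solovay's model $\LL(\R)^{\LL[G]}$, where $\kappa$ is inaccessible in $\LL$ and $G\subseteq\operatorname{Col}(\omega,{<}\kappa)$ is generic over $\LL$.
\end{enumerate}
Then ${}^{\omega+\omega}2\rightarrow(\tau)^\tau$ for some exact type $\tau$ of cardinality $2^{\aleph_0}$.
\end{restatable}

In case (b) every set of reals has the Perfect Set Property \cite{So70}, so no infinite set of reals is exact \cite[Theorem 2]{Ga25}. Case (a) removes the inaccessible. Truss \cite{Tr74} proved that if \s{ZF} is consistent, then so is the statement that all sets of reals have the Perfect Set Property and $\omega_1$ is singular; and the singularity of $\omega_1$ implies (a).

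\subsection{Terminology and notation}

The base theory is \s{ZF}. An \emph{embedding} is a strictly increasing map, and $\sigma\le\tau$ means that $\sigma$ embeds in $\tau$. We write $\tau^*$ for the reverse of $\tau$ and $\zeta$ for $\omega^*+\omega$. An order is \emph{scattered} if it has no infinite densely ordered subset. An ordinal $\gamma>0$ is \emph{indecomposable} if all its non-empty final segments have type $\gamma$. The image of $X$ under $f$ is $f[X]$. A self-embedding of a convex subset of $L$ will be extended to $L$ by the identity without comment.

The set of subsets of $L$ of type $\tau$ is $[L]^\tau$. If $A$ has type $\tau$, the members of $[A]^\tau$ are its \emph{subcopies}. The relation $L\rightarrow(\tau)^\tau$ says that for every $F:[L]^\tau\to2$ there is a \emph{homogeneous} $H\in[L]^\tau$, i.e.\ one with $F$ constant on $[H]^\tau$. In particular it implies that $\tau$ embeds in $L$.

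The set $\twoa$ always carries the lexicographic order. Exchanging $0$ and $1$ reverses this order, which justifies our appeals to symmetry. For distinct $x,y\in\twoa$, let $\delta(x,y)$ be the first coordinate at which they differ. If $y$ lies strictly between $x$ and $z$, then
\begin{equation}\label{min}
\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}
For $A\subseteq\twoa$ with at least two elements, let $\delta(A)$ be the least value of $\delta$ on pairs from $A$. The \emph{halves} of $A$ are the sets $A^j=\{x\in A:x(\delta(A))=j\}$ for $j<2$. They are non-empty and $A^0<A^1$. We write $A^{10}$ for $(A^1)^0$.

\subsection{Useful definitions and observations}

Call a convex set $K\subseteq L$ \emph{invariant} if every automorphism of $L$ maps $K$ onto itself. The following is an instance of the method of coherent selectors from \cite[\S3]{GSW26}.

\begin{obs}\label{invariant}
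Let $L$ have type $\tau$ and let $K\subseteq L$ be invariant, of type $\varphi$. If $\twoa\rightarrow(\tau)^\tau$, then $\twoa\rightarrow(\varphi)^\varphi$.
\end{obs}

\begin{proof}
For $A\in[\twoa]^\tau$, the image $A_K$ of $K$ under an isomorphism $L\to A$ does not depend on the isomorphism. Given $F:[\twoa]^\varphi\to2$, let $H$ be homogeneous for $A\mapsto F(A_K)$. If $X\in[H_K]^\varphi$, then $B=(H\setminus H_K)\cup X$ is a subcopy of $H$ with $B_K=X$. So $H_K$ is homogeneous for $F$.
\end{proof}

Let $A\subseteq\twoa$ be non-empty with no greatest element. For $x\in A$ put
\[r(x)=\min\{\delta(x,y):y\in A,\ y>x\}.\]
The non-empty fibres of $r$ are the \emph{layers} of $A$.

\begin{obs}\label{layers}
The layers form a well-ordered partition of $A$ into convex sets, with no last layer. If $u<v$ lie in different layers, then $\delta(u,v)=r(u)<r(v)$. If $B\subseteq A$ meets at least two layers, then $B^0$ is the intersection of $B$ with the first layer it meets.
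\end{obs}

\begin{proof}
Let $u<v$ and $\rho=r(u)$. All points of $A$ above $u$ agree with $u$ below $\rho$. Also $u(\rho)=0$, and some $w>u$ in $A$ has $w(\rho)=1$. If $v(\rho)=1$, then $\delta(u,v)=\rho<r(v)$. If $v(\rho)=0$, then $\delta(u,v)>\rho$ and $v<w$, so $r(v)=\rho$. Thus $r$ is weakly increasing with no largest value, and $\delta(u,v)\ge r(u)$ with equality exactly when $r(u)<r(v)$. All the assertions follow.
\end{proof}

\begin{lemma}\label{adding}
Let $\alpha$ be infinite, $M$ a linear order, and $M_0\subseteq M$. If $M_0$ embeds in $\twoa$ and $M\setminus M_0$ injects into $|\alpha|$, then $M$ embeds in $\twoa$.
\end{lemma}

\begin{proof}
Let $\kappa=|\alpha|$. We may assume $M\setminus M_0=\{p_\nu:\nu<\kappa\}$, allowing repetitions. Every subset of $\twoa$ has a supremum, computed coordinate by coordinate. So an embedding $e$ of $M_0$ extends to a weakly increasing $\bar e:M\to\twoa$, namely $\bar e(x)=\sup\{e(y):y\in M_0,\ y\le x\}$. Define $E(x)\in\twoa$ to agree with $\bar e(x)$ on $[\kappa,\alpha)$, and for $\nu<\kappa$ put
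\begin{gather*}
E(x)(3\nu)=\bar e(x)(\nu),\\
E(x)(3\nu+1)=1\iff x\ge p_\nu,\qquad E(x)(3\nu+2)=1\iff x>p_\nu.
\end{gather*}
Let $x<y$. Then $E(x)\ne E(y)$: the map $e$ separates $x$ and $y$ if both are in $M_0$, and a comparison with some $p_\nu$ does so otherwise. The first difference is either such a comparison or the first difference between $\bar e(x)$ and $\bar e(y)$. In both cases $E(x)<E(y)$.
\end{proof}

\section{Exponents which are not tame}

One colouring does all the work in this section. For non-empty $A\subseteq\twoa$ with no greatest element, put
\[C(A)=\begin{cases}0&\text{if $A^{10}$ is a singleton;}\\1&\text{otherwise.}\end{cases}\]
It is related to the colouring in the proof of \cite[Theorem 2]{GSW26}, where a pair of points is isolated by pushing the rest of a copy to the right.

\begin{lemma}\label{three}
Let $A\subseteq\twoa$ have no greatest element. Suppose there are layers $P<Q$ of $A$, points $u<v$ of $A$ with $u$ not least, and self-embeddings $f_0,f_1,f_2$ of $A$ such that
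\[f_0(x)\in P\text{ for all }x<u,\qquad f_1(u),f_1(v)\in Q,\qquad f_2(u)>Q.\]
Then $A$ is not homogeneous for $C$.
\end{lemma}

\begin{proof}
For $t\in\{u,v\}$, let
\[B_t=\{f_0(x):x<u\}\cup\{f_1(x):u\le x\le t\}\cup\{f_2(x):x>t\}.\]
The three pieces are non-empty and lie in $P$, in $Q$ and above $Q$ respectively. So $B_t$ is a subcopy of $A$, and two applications of Observation \ref{layers} show that $B_t^{10}$ is the middle piece. Hence $C(B_u)=0$ and $C(B_v)=1$.
\end{proof}

\begin{lemma}\label{shift}
Let $K$ be a non-empty linear order of type $\varphi$ with no least element. If $K$ embeds in $(z,\rightarrow)$ for every $z\in K$, then $\twoa\nto(\varphi)^\varphi$.
\end{lemma}

\begin{proof}
Let $A\in[\twoa]^\varphi$; it has no greatest element. Let $P$ be its first layer and $f_0$ the identity. Take a self-embedding $f_1$ with range above $P$, and let $Q$ be the first layer meeting this range. Take a self-embedding $f_2$ with range above $Q$. Both $P$ and $f_1^{-1}[Q]$ are non-empty initial segments of $A$, so their intersection is infinite. Choose $u<v$ in it and apply Lemma \ref{three}.
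\end{proof}

\begin{lemma}\label{auto}
Let $K$ be a linear order of type $\varphi$ with at least two points. Suppose that for all $x,y\in K$ there is an automorphism $g$ of $K$ with $g(x)\ge y$. If $\twoa\rightarrow(\varphi)^\varphi$, then $\varphi=\zeta$.
\end{lemma}

\begin{proof}
Automorphisms fix endpoints, so $K$ has none. By taking inverses, we see that the hypothesis also holds for the reverse of $K$. If $\varphi\ne\zeta$, some closed interval is infinite, and by symmetry we may assume it is not well-ordered. Automorphisms move this interval arbitrarily far to the right, so no non-empty final segment of $K$ is well-ordered.

Let $A\in[\twoa]^\varphi$, with first layer $P$. Since $A\setminus P$ is not well-ordered, some later layer $Q$ contains two points $u<v$. Let $f_1$ be the identity, and take automorphisms $f_0,f_2$ with $f_0(u)\in P$ and $f_2(u)>Q$. By Lemma \ref{three}, $A$ is not homogeneous for $C$.
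\end{proof}

\thmnegative*

\begin{proof}
Suppose $\twoa\rightarrow(\tau)^\tau$, and let $L$ have type $\tau$.

\begin{claim}\label{noends}
Every convex $K\subseteq L$ without endpoints is invariant.
\end{claim}

\begin{claimproof}
For $z\in L$, let $O$ be the convex hull of the orbit of $z$ under the automorphisms of $L$. Then $O$ is invariant. Given $x,y\in O$, there are automorphisms $g,h$ with $g(z)\le x$ and $y\le h(z)$, and then $hg^{-1}(x)\ge y$. By Observation \ref{invariant} and Lemma \ref{auto}, $O$ is a singleton or has type $\zeta$.

Thus for any automorphism $g$ there are only finitely many points between $z$ and $g(z)$. If $z\in K$, this forces $g(z)\in K$. The same applies to $g^{-1}$.
\end{claimproof}

By symmetry it is enough to verify clause (a) of tameness. Suppose $f$ is a self-embedding, $x<f(x)$, and $S\subseteq[x,f(x)]$ is non-empty with no least element. Note that $x<S$. Put
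\[K=\{z\in L:s\le z\le f^n(x)\text{ for some }s\in S\text{ and }n\in\omega\}.\]
This is convex and has no endpoints, so it is invariant by Claim \ref{noends}. For $n\ge1$ the map $f^n$ sends $K$ into $K\cap(f^n(x),\rightarrow)$, and the points $f^n(x)$ are cofinal in $K$. So Lemma \ref{shift} applies to $K$, contradicting Observation \ref{invariant}.
\end{proof}

Theorem \ref{negative} includes \cite[Theorem 1]{GSW26}. Indeed, if $0\ne\tau+\tau\le\tau$, then $\tau$ is not an ordinal, and an order of type $\tau$ has subcopies $L_0<L_1<L_2$. An embedding into $L_2$ moves the points of $L_0$ across $L_1$.

\section{The structure of tame orders}

\begin{prop}\label{structure}
A linear order $L$ is tame iff it has a partition into convex sets such that
\begin{enumerate}[\upshape(1)]
\item every self-embedding of $L$ maps each piece into itself, and
\item each piece has type $1$, $\gamma$, $\gamma^*$ or $\beta^*+\gamma$, with $\beta,\gamma$ infinite indecomposable ordinals.
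\end{enumerate}
This partition is unique. Every finite sum of ordinals and reverse ordinals is tame.
\end{prop}

\begin{proof}
Suppose $x<f(x)$ and $[x,f(x)]$ is not well-ordered. Then no interval $[f^n(x),f^{n+1}(x)]$ is well-ordered. But an increasing $\omega$-sequence in a finite sum of ordinals and reverse ordinals eventually stays in one well-ordered summand. Together with the symmetric argument, this shows that such sums are tame, and that (1) and (2) imply tameness.

Now let $L$ be tame. For $x\le y$, put $x\sim_+y$ if some self-embedding has $f(x)\ge y$, and $x\sim_-y$ if some self-embedding has $f(y)\le x$. Extended symmetrically, these are equivalence relations with convex classes, since self-embeddings can be composed. Call a class \emph{non-trivial} if it has more than one point.

\begin{claim}\label{classes}
A non-trivial $\sim_+$-class $K$ has type $\gamma$ or $\omega^*+\gamma$, where $\gamma$ is infinite and indecomposable.
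\end{claim}

\begin{claimproof}
Let $x<y$ be in $K$, and take $f$ with $f(x)\ge y$. By tameness $[x,y]$ is well-ordered. The map $z\mapsto\max\{z,f(z)\}$ is a self-embedding which sends $K\cap[x,\rightarrow)$ into $K\cap[y,\rightarrow)$. It follows that all the sets $K\cap[x,\rightarrow)$, for $x\in K$, have the same infinite indecomposable ordinal $\gamma$ as their type. It remains to show that if $K$ has no least element, then it has an initial segment of type $\omega^*$. All points below are in $K$.

Let $\theta(y)$ be the least ordinal exceeding $\otp[x,y)$ for all $x<y$. Then $\theta$ is weakly increasing, so it is constant on $K\cap(\leftarrow,y_0]$ for some $y_0$. Hence:
\begin{equation}\label{far}
\text{if $x<y\le y_0$ and $z\le y_0$, then $\otp[x',z)\ge\otp[x,y)$ for some $x'<z$.}
\end{equation}
Given $y\le y_0$, let $x<y$ minimise $\mu=\otp[x,y)$. By \eqref{far} with $z=x$, some $x'<x$ has $\otp[x',y)\ge\mu+\mu>\mu$. So the minimisers are bounded below in $K$, and there is a least one, $p(y)$. Put $y_{n+1}=p(y_n)$. This sequence is strictly decreasing, and so it is coinitial in $K$.

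Given $m_0\in\omega$, use \eqref{far} to define $m_{n+1}>m_n$ as the least integer with
\[\otp[y_{m_{n+1}},y_{m_n})\ge\otp[y_{n+1},y_n).\]
Mapping each $[y_{n+1},y_n)$ onto an initial segment of $[y_{m_{n+1}},y_{m_n})$ embeds $K\cap(\leftarrow,y_0)$ below $y_{m_0}$. As $m_0$ is arbitrary, any two points $x<y<y_0$ satisfy $x\sim_-y$. By tameness $[x,y]$ is then also reverse well-ordered, hence finite. So $K\cap(\leftarrow,y_1]$ has type $\omega^*$.
\end{claimproof}

Symmetrically, a non-trivial $\sim_-$-class has type $\beta^*$ or $\beta^*+\omega$. Suppose a non-trivial $\sim_+$-class $K$ meets a non-trivial $\sim_-$-class $K'$. A common point then lies in a convex copy $Z$ of $\zeta$. Shifting $Z$ shows that any convex copy of $\zeta$ lies within a single class of each kind. So $Z$ is the initial segment of $K$ of type $\zeta$, and also the final segment of $K'$ of type $\zeta$. Consequently $K$ and $K'$ determine each other, and $K\cup K'$ has type $\beta^*+\gamma$. Moreover, every class of type $\omega^*+\gamma$ or $\beta^*+\omega$ contains a convex copy of $\zeta$, so it belongs to such a pair.

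The classes of the equivalence relation generated by $\sim_+$ and $\sim_-$ therefore satisfy (2). They satisfy (1) because $x\sim_+f(x)$ or $x\sim_-f(x)$ for all $f$ and $x$.

For uniqueness, take any partition into convex sets satisfying (1) and (2). By (1), each of our classes lies within one piece. Conversely, any two points of a convex copy of $\gamma$ are $\sim_+$-related, any two points of a convex copy of $\beta^*$ are $\sim_-$-related, and the two parts of $\beta^*+\gamma$ are linked through its central $\zeta$. So by (2), each piece lies within one of our classes.
\end{proof}

These pieces are the components of $L$. Thus $L$ is exact iff it is tame with empty profile. Automorphisms preserve each component, so the components of any two orders of the same tame type correspond canonically. We may therefore use one index set $I$ for all orders of that type.

A \emph{cutting} of $L$ is a choice, for each component $M$ of type $\beta^*+\gamma$, of a partition $M_-<M_+$ with $M_-$ reverse well-ordered and $M_+$ well-ordered. These parts necessarily have types $\beta^*$ and $\gamma$. Every tame subset of $\twoa$ has a cutting: $M$ contains a unique convex copy $Z$ of $\zeta$, and we can cut between $Z^0$ and $Z^1$.

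Given a cutting, the \emph{arms} $L_i$, for $i\in I$, are the sets $M_\pm$ together with the components of type $\gamma$ or $\gamma^*$. So $L_i$ has type $\gamma_i$ or $\gamma_i^*$. We list each arm \emph{outwards}, meaning in increasing order in the first case and in decreasing order in the second. Let $L_\circ$ be the union of the singleton components.

\begin{lemma}\label{subcopies}
Let $L$ be tame, with a cutting. The subcopies of $L$ are exactly the sets $L_\circ\cup\bigcup_{i\in I}X_i$, where each $X_i\subseteq L_i$ has the same type as $L_i$. Each such set has a cutting whose $i$th arm is $X_i$.
\end{lemma}

\begin{proof}
The unique isomorphisms $L_i\to X_i$ combine with the identity on $L_\circ$ to give an isomorphism from $L$ onto the given set. This carries the cutting across.

Conversely, let $f$ be a self-embedding. It maps each component into itself. If $M$ is a component of type $\beta^*+\gamma$, then $f[M_+]$ is well-ordered, so it meets $M_-$ in a finite set. Hence $f[M]\cap M_+$ has type $\gamma$, and likewise $f[M]\cap M_-$ has type $\beta^*$. So the sets $X_i=f[L]\cap L_i$ are as required.
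\end{proof}

\section{Tame exponents}

Throughout this section $\alpha$ is infinite and $\kappa=|\alpha|$. The idea of reading sets of ordinals off the splitting levels of a canonised set, through a bijection $\mathscr B:\alpha\to\kappa$, comes from \cite[\S\S3--4]{GSW26}. We have to do this on all arms at once, although they are not yet known to form a well-orderable family.

\begin{prop}\label{forward}
If $\tau$ is tame with profile $\bar\gamma$ and $\twoa\rightarrow(\tau)^\tau$, then $\Pol(\kappa,\bar\gamma)$.
\end{prop}

\begin{proof}
Call $A\in[\twoa]^\tau$ \emph{split} if the halves $M^0,M^1$ of its components $M$ of type $\beta^*+\gamma$ form a cutting. The arms $A_i$ of a split set are taken with respect to this cutting.

\begin{claim}\label{split}
Every $A\in[\twoa]^\tau$ has a split subcopy. If $A$ is split, then every subcopy $B$ is split and $B_i=B\cap A_i$.
\end{claim}

\begin{claimproof}
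Take any cutting of $A$, and replace each $M$ of type $\beta^*+\gamma$ by
\[(M_-\cap M^0)\cup(M_+\cap M^1).\]
The two terms are a non-empty initial segment of $M_-$ and a non-empty final segment of $M_+$. So they have types $\beta^*$ and $\gamma$, and they are the halves of their union. By Lemma \ref{subcopies} the result is a split subcopy. The second assertion also follows from that lemma, since a subset of $M$ meeting both $M^0$ and $M^1$ has these intersections as its halves.
\end{claimproof}

Call a triple $(a,b,c)$ of points of one arm, listed outwards, \emph{good} if
\[\delta(a,b)<\delta(b,c)\quad\text{and}\quad\mathscr B(\delta(a,b))<\mathscr B(\delta(b,c)).\]
Every arm contains a good triple. To see this, assume by symmetry that the arm is well-ordered, and let $x_n$ be the least point of its $n$th layer, for $n\in\omega$. By Observation \ref{layers} the ordinals $\delta(x_n,x_{n+1})$ are strictly increasing. Their images under $\mathscr B$ are distinct and cannot decrease forever, so some $(x_n,x_{n+1},x_{n+2})$ is good.

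Call a split set $A$ \emph{canonised} if all triples in all its arms are good. Suppose $A$ is canonised, and let $\langle a_\nu:\nu<\gamma_i\rangle$ list $A_i$ outwards. By \eqref{min}, the value $d_\nu=\delta(a_\nu,a_\mu)$ is the same for all $\mu>\nu$. Goodness of $(a_\nu,a_\mu,a_{\mu+1})$ gives $\mathscr B(d_\nu)<\mathscr B(d_\mu)$. Put
\[N_i(A)=\{\mathscr B(d_\nu):\nu<\gamma_i\}\in[\kappa]^{\gamma_i},\qquad N(A)=\langle N_i(A):i\in I\rangle.\]
Every subcopy $B$ of $A$ is canonised, and $N_i(B)=\{\mathscr B(d_\nu):a_\nu\in B\}$. So by Lemma \ref{subcopies},
\begin{equation}\label{onto}
N\text{ maps }[A]^\tau\text{ onto }\prod_{i\in I}[N_i(A)]^{\gamma_i}.
\end{equation}

Let $F:\prod_i[\kappa]^{\gamma_i}\to2$ be given. Define $G:[\twoa]^\tau\to2$ as follows.
\begin{itemize}
\item If $A$ is canonised, $G(A)=F(N(A))$.
\item If $A$ is split but not canonised, $G(A)=0$ iff in every arm the first three points form a good triple.
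\item If $A$ is not split, $G(A)=0$.
\end{itemize}
Let $H$ be homogeneous for $G$. By Claim \ref{split} we may assume $H$ is split.

Suppose $H$ has no canonised subcopy, so that all its subcopies are coloured by the second clause. Any triple in an arm can be made the first triple by deleting the other points which precede its third member. This preserves the type of the arm, as $\gamma_i$ is infinite and indecomposable. Doing so in every arm, for the good triple with lexicographically least indices, gives a subcopy of colour $0$. Doing so for one triple which is not good gives a subcopy of colour $1$. This contradicts homogeneity.

We may therefore assume $H$ is canonised. By \eqref{onto}, $N(H)$ is homogeneous for $F$.
\end{proof}

For the converse we first show that the polarised relation bounds the number of arms. The colouring compares two minima, as with the mutually coherent selectors of \cite[\S3]{GSW26}.

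\begin{lemma}\label{sups}
Let $I\subseteq\twoa$, and let $\gamma_i$, for $i\in I$, be infinite indecomposable ordinals. There is $D:\prod_i[\kappa]^{\gamma_i}\to2$ such that whenever the ordinals $\sup X_i$ are not pairwise distinct, $\bar X$ is not homogeneous for $D$ and $D$ takes both values on $\prod_i[X_i]^{\gamma_i}$. Consequently $\Pol(\kappa,\bar\gamma)$ implies that $I$ injects into $\kappa$.
\end{lemma}

\begin{proof}
If the suprema are distinct, put $D(\bar X)=0$. Otherwise let $\lambda$ be least such that $J=\{i:\sup X_i=\lambda\}$ has at least two elements. For $j<2$ put
\[m_j=\min\bigcup_{i\in J^j}X_i,\]
where $J^0,J^1$ are the halves of $J$. Let $D(\bar X)=0$ iff $m_0<m_1$.

Passing to non-empty final segments of the $X_i$ changes neither their types nor their suprema. Both $m_0$ and $m_1$ are below the limit ordinal $\lambda$. Deleting the ordinals $\le m_0$ from each $X_i$ with $i\in J^1$ gives colour $0$. Deleting the ordinals $\le m_1$ from each $X_i$ with $i\in J^0$ gives colour $1$. So if $\bar H$ is homogeneous for $D$, then $i\mapsto\sup H_i$ injects $I$ into $\kappa+1$, which has cardinality $\kappa$.
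\end{proof}

\thmmain*

\begin{proof}
Necessity of (i) is immediate. Conditions (ii) and (iii) are necessary by Theorem \ref{negative} and Proposition \ref{forward}.

Assume (i)--(iii), and fix $L\in[\twoa]^\tau$ with a cutting. Identifying each $i\in I$ with the first point of $L_i$, we see from Lemma \ref{sups} that $I$ injects into $\kappa$. Form a linear order $L^+$ from $L$ by replacing each arm $L_i$ with $\{i\}\times\kappa$, ordered as $\kappa$ if $L_i$ is well-ordered and as $\kappa^*$ otherwise. Then $L^+\setminus L_\circ=I\times\kappa$ injects into $\kappa$. By Lemma \ref{adding}, $L^+$ embeds in $\twoa$. So it suffices to prove $L^+\rightarrow(\tau)^\tau$.

For $\bar X\in\prod_i[\kappa]^{\gamma_i}$, put
\[A(\bar X)=L_\circ\cup\bigcup_{i\in I}(\{i\}\times X_i).\]
The unique isomorphisms $L_i\to\{i\}\times X_i$ show that this set has type $\tau$, and that it has a cutting with arms $\{i\}\times X_i$. Given $G:[L^+]^\tau\to2$, use (iii) to find $\bar H$ homogeneous for $\bar X\mapsto G(A(\bar X))$. By Lemma \ref{subcopies}, every subcopy of $A(\bar H)$ is $A(\bar X)$ for some $\bar X\in\prod_i[H_i]^{\gamma_i}$. Hence $A(\bar H)$ is homogeneous for $G$.
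\end{proof}

When the profile is finite, condition (iii) is an ordinary partition relation.

\begin{prop}\label{finite}
Let $\bar\gamma$ be a finite non-empty family of infinite indecomposable ordinals, whose largest entry $\gamma$ occurs $k$ times. Then
\[\Pol(\kappa,\bar\gamma)\iff\kappa\rightarrow(\gamma k)^{\gamma k}.\]
\end{prop}

\begin{proof}
The implication from right to left is argued as in \cite[\S4]{GSW26}. List the $\gamma_i$ in weakly increasing order, so that their sum is $\gamma k$. Given a colouring of tuples, colour a set of type $\gamma k$ by the colour of its tuple of consecutive pieces of types $\gamma_i$. The pieces of a homogeneous set form a homogeneous tuple.

Conversely, assume $\Pol(\kappa,\bar\gamma)$. By ignoring coordinates we may assume that $\bar\gamma$ consists of just $k$ copies of $\gamma$. Let $F:[\kappa]^{\gamma k}\to2$. Colour a tuple $\bar X$ by $D(\bar X)$, from Lemma \ref{sups}, if its suprema are not distinct. Colour it by $F(\bigcup_iX_i)$ if the $X_i$ lie one after another in some order, and by $0$ in all other cases.

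A homogeneous tuple $\bar H$ has distinct suprema. After passing to final segments, the $H_i$ therefore lie one after another. Then $H=\bigcup_iH_i$ has type $\gamma k$, and each of its subsets of that type meets every $H_i$ in type $\gamma$. So $H$ is homogeneous for $F$.
\end{proof}

\section{Exact orders}

\subsection{Exact suborders of ${}^{\omega+\omega}2$}

For $w:\R\to\omega\setminus\{0\}$, let
\[E_w=\{(x,j):x\in\R,\ j<w(x)\},\]
ordered lexicographically. This has cardinality $2^{\aleph_0}$. It embeds in ${}^{\omega+\omega}2$, since $\R$ and $\omega$ both embed in ${}^\omega2$. If it is exact, then its type $\tau$ satisfies ${}^{\omega+\omega}2\rightarrow(\tau)^\tau$, because every copy is homogeneous.

\begin{lemma}\label{weights}
If $E_w$ is not exact, there is a strictly increasing $g:\R\to\R$, other than the identity, such that $w(g(x))\ge w(x)$ whenever $g$ is continuous at $x$. Let $r$ be a real coding $g\restriction\Q$. Then every discontinuity point of $g$ is arithmetical in $r$, and if $g$ is continuous at $x$, then $g(x)$ is arithmetical in $(r,x)$.
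\end{lemma}

\begin{proof}
Let $f$ be a self-embedding other than the identity, and let $g(x)$ be the first coordinate of $f(x,0)$. As the fibres of $E_w$ are finite, $g$ is strictly increasing. The first coordinate of $f(x,j)$ lies between $g(x)$ and $\inf_{y>x}g(y)$. So at a continuity point $x$, the map $f$ sends the fibre over $x$ into the fibre over $g(x)$. This gives $w(g(x))\ge w(x)$. It also shows that if $g$ were the identity, then $f$ would be too.

A discontinuity point equals $\sup\{q\in\Q:g(q)<p\}$ for any rational $p$ inside its jump. At a continuity point, $g(x)=\sup\{g(q):q\in\Q,\ q<x\}$.
\end{proof}

\thmexact*

\begin{proof}[Proof in case \textup{(a)}]
Let $\langle Y_k:k\in\omega\rangle$ be non-empty sets of reals with no choice function. The reals arithmetical in a given $x$ can be listed in an $\omega$-sequence, so they cannot meet every $Y_k$. Let $\ell(x)$ be the least $k$ such that they miss $Y_k$. If $y$ is arithmetical in $x$, then $\ell(y)\le\ell(x)$. In particular $\ell$ is unchanged by rational translations. For any real $r$, joining $r$ with members of finitely many $Y_k$ gives reals $x$ with $r$ arithmetical in $x$ and $\ell(x)$ as large as we like.

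List $\Q$ without repetitions as $\langle q_n:n\in\omega\rangle$. Let $\nu(x)$ be the least $n<\ell(x)$ with $|x-q_n|<2^{-\ell(x)}$, and put $\nu(x)=\ell(x)$ if there is none. Define
\[w(x)=(\ell(x)+1)^2-\nu(x),\qquad\text{so that}\quad\ell(x)^2<w(x)\le(\ell(x)+1)^2.\]
Suppose $E_w$ is not exact, and take $g$ and $r$ from Lemma \ref{weights}. If $r$ is arithmetical in $x$ and $\ell(x)>\ell(r)$, then $x$ is a continuity point. So $\ell(g(x))\le\ell(x)$ and $w(g(x))\ge w(x)$, whence
\begin{equation}\label{nu}
\ell(g(x))=\ell(x)\quad\text{and}\quad\nu(g(x))\le\nu(x).
\end{equation}

Put $g^+(x)=\inf_{y>x}g(y)$; this function is strictly increasing. Fix $n$ and $\varepsilon>0$. Take $x$ as in \eqref{nu}, with $\ell(x)>n$ and $2^{-\ell(x)}<\varepsilon$. After a rational translation we may assume that $q_n<x<q_n+2^{-\ell(x)}$ and $|g(x)-g^+(q_n)|<\varepsilon$. Then $\nu(g(x))\le\nu(x)\le n<\ell(g(x))$, so $g(x)$ is within $\varepsilon$ of one of $q_0,\dots,q_n$.

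As $\varepsilon$ was arbitrary, $g^+(q_n)\in\{q_0,\dots,q_n\}$. By injectivity and induction, $g^+$ fixes every rational. So $p\le g(x)\le q$ whenever $p<x<q$ with $p,q$ rational. Thus $g$ is the identity, a contradiction.
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
We work in $\LL[G]$, where \s{ZFC} holds and $\kappa=\omega_1$. It is enough to find $w\in\LL(\R)$ with $E_w$ exact in $\LL[G]$.

For $\mu$ a countably infinite ordinal and $b:\omega\to\mu$ a bijection, let $R_b\in{}^{\omega\times\omega}2$ be the induced well-ordering of $\omega$. Call a Borel set $B\subseteq{}^{\omega\times\omega}2$ \emph{large at $\mu$} if $\{b:R_b\in B\}$ is non-meagre in the Polish space of such bijections.

We use two classical results. First, by theorems of Vaught and Lopez-Escobar \cite[\S16]{Ke95}, the set of $R$ such that a non-meagre set of permutations of $\omega$ move $R$ into $B$ is defined by a sentence of $\mathcal L_{\omega_1\omega}$. Second, by a theorem of Karp \cite{Kar65}, for each such sentence there is $\rho<\omega_1$ such that all non-zero multiples of $\omega^\rho$ agree on it. An uncountable cardinal $\mu>\rho$ of $\LL$ is such a multiple. Hence:
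\begin{equation}\label{karp}
\parbox{0.82\textwidth}{a Borel set which is large at unboundedly many $\LL$-cardinals below $\kappa$ is large at all sufficiently large $\LL$-cardinals below $\kappa$.}
\end{equation}

In $\LL$, fix pairwise disjoint stationary sets $S_{n,k}\subseteq\kappa$ of uncountable cardinals, for $n\in\omega$ and $2\le k<\omega$. They remain stationary in $\LL[G]$, by the $\kappa$-chain condition. List the rational open intervals as $\langle U_n:n\in\omega\rangle$. Fix a sequence, coded in $\LL$, of continuous injections $\pi_n:{}^{\omega\times\omega}2\to U_n$ with pairwise disjoint ranges. This can be done recursively, as each range is nowhere dense. Put
\[w(\pi_n(R))=k\quad\text{if $R$ is a well-ordering of $\omega$ whose type is in }S_{n,k},\]
and $w(x)=1$ for all other $x$. Then $w\in\LL(\R)$.

Suppose $E_w$ is not exact, and take $g$ and $r$ from Lemma \ref{weights}. Choose $x_0$ moved by $g$, and $n$ such that $U_n$ lies between $x_0$ and $g(x_0)$. Then $g[U_n]\cap U_n=\emptyset$. Choose $\theta<\kappa$ with $r\in W=\LL[G\restriction\theta]$. As $g$ has only countably many discontinuities, we may also assume that it is continuous at $\pi_n(R)$ for every well-ordering $R$ of type greater than $\theta$. For $m\in\omega$ and $\nu<\kappa$, consider the Borel set
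\[B_{m,\nu}=\{R:g(\pi_n(R))=\pi_m(R')\text{ for some well-ordering $R'$ of $\omega$ of type }\nu\}.\]

Let $\mu\in S_{n,2}$ be above $\theta$. Comeagre many bijections $b:\omega\to\mu$ are generic over $W$ for the poset of finite injections. For such a $b$, put $x=\pi_n(R_b)$. Then $g(x)\in W[b]$ and $w(g(x))\ge2$. So $g(x)=\pi_m(R')$, where $R'\in W[b]$ is a well-ordering whose type $\nu$ lies in some $S_{m,k}$. Since $g(x)\notin U_n$, we have $m\ne n$, and so $\nu\ne\mu$. Also $W[b]$ is an extension of $\LL$ by a poset of size $\mu$, and $\nu$ is an $\LL$-cardinal which is countable there. Hence $\nu<\mu$. By the Baire category theorem, some $B_{m,\nu}$ with $\nu<\mu$ is large at $\mu$.

By Fodor's lemma, a single $B_{m,\nu}$ is large at unboundedly many $\mu\in S_{n,2}$. The function $R\mapsto w(g(\pi_n(R)))$ is constant on $B_{m,\nu}$, say with value $k$. By \eqref{karp}, $B_{m,\nu}$ contains a well-ordering $R$ whose type is above $\theta$ and lies in $S_{n,k+1}$. Then $x=\pi_n(R)$ is a continuity point with $w(x)=k+1>w(g(x))$, a contradiction.
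\end{proof}

\subsection{Infinite profiles}

One might hope that, in Theorem \ref{main}, only finite sums of ordinals, reverse ordinals and exact types actually occur. This is not so. The example rests on a construction of rigid orders from ladder systems, in the manner of Baumgartner \cite{Ba76} and Todor\v cevi\'c \cite{To80}. We give the argument because we need it without Choice.

\begin{prop}\label{example}
Assume $V=\LL(\R)$. Every family of infinite indecomposable ordinals with a well-orderable index set is the profile of a well-orderable tame type. If \s{AD} also holds, then $\twoa\rightarrow(\tau)^\tau$ for some $\alpha$ and some well-orderable $\tau$ which is not a finite sum of ordinals, reverse ordinals and exact types.
\end{prop}

\begin{proof}
We first find arbitrarily large well-orderable dense exact orders. Let $G$ be generic for $\operatorname{Col}(\omega,\R)$. Then $V[G]=\LL[a]$ for a real $a$, so $V[G]$ satisfies \s{ZFC}. Let $W=\mathrm{HOD}^{V[G]}$. By homogeneity of the forcing, $W\subseteq V$. By Vop\v enka's theorem \cite[Theorem 15.46]{Je03}, $V[G]$ is a set-generic extension of $W$. So any sufficiently large regular cardinal $\lambda$ of $W$ remains regular in $V[G]$, and its stationary subsets remain stationary.

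Work in $W$. For each $\nu<\lambda$ of cofinality $\omega$, choose an increasing cofinal $c_\nu:\omega\to\nu$. Order these ordinals by $\nu\prec\mu$ iff $c_\nu<_{\mathrm{lex}}c_\mu$. A \emph{cone} is a set $\{\nu:s\subseteq c_\nu\}$ with $s$ a finite sequence. Remove all non-stationary cones, leaving a set $S$. Then remove every point which is $\prec$-least in the intersection of $S$ with some cone, leaving a set $E$. By Fodor's lemma, each step removes a non-stationary set.

If $\nu\prec\mu$ are in $E$, then a cone containing $\mu$ but not $\nu$ contains a point of $S$ strictly between them. A small enough cone around that point is stationary and lies between $\nu$ and $\mu$. So the interval of $E$ between any two of its points is stationary. In particular $E$ is densely ordered.

Suppose that in $V[G]$ a self-embedding $f$ of $\langle E,\prec\rangle$ moves a point. Then $f$ has no fixed point in the stationary interval between that point and its image. By injectivity and Fodor's lemma, $f(\nu)>\nu$ as ordinals for stationarily many $\nu$. Shrink to a stationary set $T$ such that
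\begin{itemize}
\item for $\nu\in T$, the part of $c_{f(\nu)}$ below $\nu$ is a fixed sequence, of length $n$;
\item for $\nu<\mu$ in $T$, we have $f(\nu)<\mu$.
\end{itemize}
For $\nu<\mu$ in $T$ we get $c_{f(\nu)}(n)<\mu\le c_{f(\mu)}(n)$. So $f(\nu)\prec f(\mu)$, and hence $\nu\prec\mu$. By induction on $m$, the function $\nu\mapsto c_\nu(m)$ is eventually weakly increasing on $T$, and therefore eventually constant by Fodor's lemma. As $\lambda$ is regular and uncountable, $c_\nu$ is eventually constant on $T$, which is absurd. Thus $E$ is exact in $V[G]$, and so in $V$.

Given $\langle\gamma_i:i\in I\rangle$, take $E$ large enough, and replace distinct points $e_i\in E$ by copies of $\gamma_i$. Call the result $L$, and let $\pi:L\to E$ be the projection. Let $f$ be a self-embedding of $L$ and $x\in L$. There is a section $\sigma:E\to L$ with $x$ in its range: use least points in all other fibres. Since $E$ is dense and the fibres are scattered, $\pi f\sigma$ is strictly increasing, so it is the identity. Thus $f$ preserves every fibre. By Proposition \ref{structure}, $L$ is tame with the required profile.

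Now assume \s{AD}, and take $I=\omega$ and every $\gamma_i=\omega$. Martin's theorem $\omega_1\rightarrow(\omega_1)^{\omega_1}$ \cite[Theorem 28.12]{Ka03} implies $\omega_1\rightarrow(\omega^2)^{\omega^2}$. Cutting sets of type $\omega^2$ into consecutive pieces gives $\Pol(\omega_1,\bar\gamma)$, and hence $\Pol(\kappa,\bar\gamma)$ for all $\kappa\ge\omega_1$. By Lemma \ref{adding} and Theorem \ref{main}, $\twoa\rightarrow(\otp L)^{\otp L}$ for all $\alpha\ge\max\{\omega_1,|L|\}$. In any partition of $L$ into finitely many convex sets, one piece includes two infinite fibres. That piece is neither scattered nor exact.
\end{proof}

\section{Summary and further work}

\subsection{Consequences of the classification}

\corcard*

\begin{proof}
Conditions (ii) and (iii) of Theorem \ref{main} depend only on $\tau$ and $|\alpha|$. For the last sentence take $\alpha'=\omega$, and recall that $\R$ and ${}^\omega2$ embed in each other.
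\end{proof}

\corscattered*

\begin{proof}
We begin by bounding the number of components.

\begin{claim}\label{few}
A tame scattered $L\subseteq\twoa$ has finitely many components.
\end{claim}

\begin{claimproof}
Fix a cutting. Suppose $M_0<M_1<\cdots$ are consecutive components. Write their types as $\beta_n^*+\gamma_n$, now allowing the ordinals $0$ and $1$. By Ramsey's theorem, any infinite sequence of pairs of ordinals has an infinite subsequence which is weakly increasing in both coordinates. So there is $n_0$ such that for each $n\ge n_0$, infinitely many $m$ satisfy $\beta_m\ge\beta_n$ and $\gamma_m\ge\gamma_n$.

Choose such values $m(n)>n$ recursively, strictly increasing in $n$. The cutting provides canonical embeddings $M_n\to M_{m(n)}$. Their union is a self-embedding of the convex set $\bigcup_{n\ge n_0}M_n$, contradicting Proposition \ref{structure}(1). Symmetrically, there is no descending sequence of consecutive components.

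So every maximal run of consecutive components is finite. No two maximal runs are adjacent, so if there are infinitely many components, the runs are densely ordered. The cutting lets us select a point canonically from the first component of each run. These points form an infinite densely ordered subset of $L$, a contradiction.
\end{claimproof}

If $\twoa\rightarrow(\tau)^\tau$, then $\tau$ is tame, and so by Claim \ref{few} it is a finite sum of ordinals and reverse ordinals.

Now let $\tau$ be any infinite type which is such a finite sum. It is tame by Proposition \ref{structure}. It has finitely many components, because it is a finite sum of indecomposable ordinals and their reverses, each of which lies within one component. A copy of an infinite indecomposable ordinal in $\tau$ has a final segment inside a single well-ordered arm, and this segment is cofinal in the arm if the two have equal type. The same holds for reverses. So in the definition of $\xi(\tau)$, the ordinal $\gamma$ is the largest entry of the profile, and $k_++k_-$ is its multiplicity.

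By Proposition \ref{finite}, condition (iii) of Theorem \ref{main} is therefore equivalent to $|\alpha|\rightarrow(\xi(\tau))^{\xi(\tau)}$. This relation implies $\xi(\tau)\le|\alpha|$, so it also gives (i), by Lemma \ref{adding} with $M_0=\emptyset$.
\end{proof}

For countable $\alpha$ the classification takes a particularly simple form. For the real line, compare \cite[\S3]{Ga25}.

\begin{cor}
Let $\omega\le\alpha<\omega_1$, and let $\tau$ embed in $\twoa$. Then $\twoa\rightarrow(\tau)^\tau$ iff one of the following holds:
\begin{enumerate}[\upshape(1)]
\item $\tau$ is exact;
\item $\tau$ is tame with exactly one infinite component, that component has type $\omega$ or $\omega^*$, and $\omega\rightarrow(\omega)^\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\Pol(\omega,\bar\gamma(\tau))$ holds, then every $\gamma_i$ is $\omega$ and all the suprema in Lemma \ref{sups} equal $\omega$. So $|I|\le1$. Now apply Theorem \ref{main}.
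\end{proof}

\subsection{Open questions}

Theorem \ref{exact} refutes the implication proposed in \cite[Question 2]{GSW26}, but it says nothing about models of determinacy, which are also mentioned there.

\begin{q}
Does \s{AD} imply that for countable $\alpha$ no infinite suborder of $\twoa$ is exact?
\end{q}

Infinite profiles occur by Proposition \ref{example}, and we do not know whether Proposition \ref{finite} has an analogue for them. The first case is the following.

\begin{q}
If $\bar\gamma$ consists of infinitely many copies of $\omega$, does $\Pol(\kappa,\bar\gamma)$ imply $\kappa\rightarrow(\omega^2)^{\omega^2}$?
\end{q}

Lastly, our proofs use that the order is lexicographic, so they do not subsume the results of \cite{GS26}.

\begin{q}
Suppose the underlying set of a linear order $L$ injects into the power set of an ordinal, and $L\rightarrow(\tau)^\tau$. Must $\tau$ be tame?
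\end{q}

\end{document}
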